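# Hartle's model to all orders in the theory of perturbative matchings: junction conditions and the change in mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The field equations of Hartle's model for slowly rotating stars are now known to seventh order in the angular velocity. If the energy density or one of its derivatives jumps, at the surface or at a phase boundary, the metric perturbations are discontinuous. The full set of conditions that replaces continuity has been available only to second order. We obtain it at every order, in Hartle's gauge, by a finite recursion. We prove that the conditions are necessary and sufficient, and that they fix the constants of integration uniquely. Through seventh order we reduce them to quadratures of polynomials. A jump in the $s$-th derivative of the density first enters the mass at order $2s+2$. Thus the change in mass must be amended at fourth order even for some stars with zero surface density, such as polytropes of index one.

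## 1. Introduction

Hartle's model [1] joins the interior of a slowly rotating star to the vacuum by taking the perturbations to be continuous at the static radius. Reina and Vera [2,3] examined this step with the second order matching theory of Mars [4]. They proved that one function jumps when the surface density is not zero, and they amended the change in mass accordingly. A related jump had appeared in [5]. Existence and uniqueness at second order were later proved in [6].

The field equations have been carried to third [7], fourth [8] and seventh order [9,10], but the matching has not kept pace. As pointed out in [10], a finite surface density, a piecewise polytrope or a phase transition requires junction conditions before the high order equations can be integrated. Brizuela et al. [11] formulate matching at any order as continuity of the fundamental forms in a gauge that follows the surface, which is not Hartle's gauge. In Hartle's gauge, the results we know of beyond second order concern the highest harmonics of quark stars. The $l=3$ condition at third order is derived in [12] by integrating across the surface, and the $l=4$ mode at fourth order is computed in [8,12]. We claim no priority for these two modes.

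Here we give the conditions for all harmonics, at all orders, across any interface with a smooth equation of state on each side (Theorem 1). We write them out through seventh order (Theorem 2) and obtain the amended change in mass (Theorem 3). As in [1,9], we work with formal series and take the form of the metric as an ansatz. Convergence is not addressed.

### 1.1. Hartle's model

Put $y=\cos\theta$, $\sigma=1-y^2$ and $\langle f\rangle=\frac12\int_{-1}^1f\,dy$. We use metrics of the form

$$g=-e^{2\Phi}dt^2+e^{2\Lambda}dr^2+e^{2\Gamma}\left[e^{2\chi}d\theta^2+\sin^2\theta\,(d\varphi-\omega\,dt)^2\right].\tag{1}$$

*Hartle's gauge* is $\chi=0$, $\langle e^{2\Gamma}\rangle=r^2$. In it one writes

$$e^{2\Phi}=e^{\nu}(1+2h),\qquad e^{2\Lambda}=e^{\lambda}\left(1+2e^\lambda m/r\right),\qquad e^{2\Gamma}=r^2(1+2k),\tag{2}$$

where $\nu(r)$ and $\lambda(r)$ describe the static star. The functions $h,m,k$ are even series in a parameter $\varepsilon$, starting at $\varepsilon^2$, and $\omega$ is an odd series. Each coefficient is an even polynomial in $y$. We keep the powers of $\varepsilon$ inside the functions.

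The fluid rotates rigidly with angular velocity $\Omega\propto\varepsilon$. Let $\bar\omega=\Omega-\omega$ and $v^2=\sigma e^{2\Gamma-2\Phi}\bar\omega^2$. Euler's equations make the energy density $E$ and the pressure $P$ functions of the logarithmic enthalpy $\mu$:

$$\mu=c-\Phi-\tfrac12\ln(1-v^2),\qquad E+P=dP/d\mu .\tag{3}$$

The constant $c$ is an even series in $\varepsilon$. The star consists of layers, each with its own smooth function $P(\mu)$, and the vacuum is the layer with $P\equiv0$. All layers share $\Omega$ and $c$.

Let $a$ be the static radius, $\xi$ the radial displacement of the surface, and $[f]$ the inner minus the outer value of $f$ at $r=a$. The result of [2,3] reads

$$\langle[m]\rangle=-4\pi a^2E(a)\langle\xi\rangle+O(\varepsilon^4).\tag{4}$$

It adds $4\pi a^2E(a)\langle\xi\rangle$ to Hartle's change in mass.

## 2. The perturbation method

Consider one interface, located at $r=a$ in the background, between an inner ($+$) and an outer ($-$) layer. Shift $\mu$ so that the interface is $\mu=0$. Then $P^+(0)=P^-(0)$. We assume $\nu'(a)>0$, so that $\mu^+=0$ defines a unique series

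$$\Sigma:\quad r=R(y)=a+\xi(y),\qquad \xi=O(\varepsilon^2).$$

Both metrics $g^\pm$ are in Hartle's gauge, with coefficients smooth up to $r=a$. The coordinates $t$ and $\varphi$ are normalised to agree on the two sides.

We say that $g^-$ *matches* $g^+$ *to order* $n$ if there is an equatorially symmetric embedding $r^-=R^-(\theta)$, $\theta^-=\Theta^-(\theta)$ of $\Sigma$ for which the two fundamental forms agree up to $\varepsilon^n$. The embedding is an unknown series in $\varepsilon$, equal to $(a,\theta)$ at $\varepsilon=0$. For $n\le2$ these are the conditions of [4] for a matching that preserves the symmetries.

Let $\Psi=\Gamma+\ln\sin\theta$, and let $\mathbf n$ be the unit normal. Let $d\ell$ and $\kappa$ be the line element and curvature of the meridian of $\Sigma$. The fundamental forms agree exactly when the following quantities agree:

$$\Phi,\quad\Psi,\quad\omega,\quad d\ell;\qquad \mathbf n\Phi,\quad\mathbf n\Psi,\quad\mathbf n\omega,\quad\kappa.\tag{5}$$

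Only the Taylor series of the metrics at $r=a$ enter. They belong to the ring $\mathcal R=\mathbb R[y][[r-a,\varepsilon]]$. We give $\varepsilon$ *weight* one and $r-a$ weight two, and write $O_j$ for terms of weight at least $j$. Then $\partial_y$ does not lower the weight, $\partial_r$ lowers it by at most two, and $\int_R^r dr$ raises it by two. At $r=a$, weight means order in $\varepsilon$.

To write the field equations for (1), define

$$w=e^{\Phi-\Lambda+2\Gamma+\chi},\qquad \beta=e^{\Phi+\Lambda-\chi},\qquad D=we^{2\Lambda},\qquad b=e^{2\Gamma-2\Phi},$$

$$q=\frac{E+P}{1-v^2},\qquad \Pi=wb\,\omega_r,\qquad Z=\tfrac12b\,(w\omega_r^2+\sigma\beta\omega_y^2).$$

The Ricci equations tangent to $r=$ const are (see e.g. [13])

$$\partial_r(w\Phi_r)=-\partial_y(\sigma\beta\Phi_y)+\sigma Z+4\pi D\{q(1+v^2)+2P\},\tag{6a}$$

$$\partial_r(w\Gamma_r)=-\partial_y\{\beta(\sigma\Gamma_y-y)\}-\sigma Z-4\pi D\{q(1+v^2)-2P\},\tag{6b}$$

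$$\partial_r\Pi=-\sigma^{-1}\partial_y(\sigma^2\beta b\,\omega_y)-16\pi Dqb\,\bar\omega,\tag{6c}$$

$$\begin{aligned}\sigma^{-1}\partial_r(w\chi_r)={}&Z+\tfrac12\sigma\beta b\,\omega_y^2+8\pi Dqb\,\bar\omega^2\\&-\beta\{(\Phi+\Lambda)_{yy}-(\Phi+\Lambda)_y(2\Gamma+\chi)_y+\Phi_y^2+\Lambda_y^2\}.\end{aligned}\tag{6d}$$

The first three are the components along the Killing orbits. The fourth is the difference of the orthonormal $\theta\theta$ and $\varphi\varphi$ components,

$$K_G-e^{-\Phi}(e^\Phi)_{;\theta\theta}+e^{-\Psi}(e^\Psi)_{;rr}+\nabla\Phi\cdot\nabla\Psi+\tfrac12\sigma b\,(\omega_{;\theta}^2+|\nabla\omega|^2)=-8\pi qv^2,$$

where $K_G$ and the derivatives refer to the metric of the $(r,\theta)$ plane. The remaining equations, $rr$ and $r\theta$, will be treated as constraints.

## 3. Background configuration

The background is matched, so that

$$[\nu]=[\nu']=[\lambda]=0,\qquad[\lambda']=8\pi ae^\lambda[E].$$

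We write $j_s=[d^sE/dr^s]$ for the jumps of the static density.

Suppose that two solutions with the same equation of state and the same $\Omega$ agree below order $n$. The difference $\delta$ of their coefficients of order $n$ then solves the equations linearised about the background. These are Hartle's homogeneous equations, for general $l$.

For even $n$ and Legendre degree $l\ge2$, set $H=\delta\Phi_l$ and $W=\delta\Phi_l+\delta\Gamma_l$. Equation (6d) gives $\delta\Lambda_l=-H$, and the $r\theta$ and $rr$ equations give

$$W'=-\nu'H,\qquad \nu'H'=\left\{8\pi e^\lambda(E+3P)-\nu'\left(\nu'+\frac2r\right)\right\}H-(l-1)(l+2)\frac{e^\lambda}{r^2}W.\tag{7}$$

For $l=0$ we have $\delta\Gamma_0=0$ and, with $\delta\mu=\delta c-\delta\Phi_0$,

$$(re^{-\lambda}\delta\Lambda_0)'=4\pi r^2\frac{dE}{d\mu}\delta\mu,\qquad \delta\Phi_0'=\left(\nu'+\frac1r\right)\delta\Lambda_0+4\pi re^\lambda(E+P)\delta\mu.\tag{8}$$

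For odd $n$, each mode $\delta\omega=f(r)\,dP_l/dy$ obeys

$$\left(r^4e^{-(\nu+\lambda)/2}f'\right)'=r^2e^{(\lambda-\nu)/2}\{(l-1)(l+2)+16\pi r^2(E+P)\}f.\tag{9}$$

We call the values of $\Phi,\Gamma,\omega,\omega_r,\langle\Lambda\rangle$ at $r=a$ the *data* of a solution. Equations (7)–(9) are regular at $r=a$, so induction on $n$ gives the following.

**Lemma 1.** *Two solutions in Hartle's gauge with the same equation of state, $c$ and $\Omega$, and with the same data to order $n$, have the same Taylor series at $r=a$ to order $n$.*

The next lemma is the homogeneous part of the matching in [3]. We prove it in the form needed here.

**Lemma 2.** *Let two configurations $(g^+,g^-)$ be matched to order $n$. Suppose that they and their embeddings agree below order $n$. Then at order $n$ the embeddings differ, on both sides, by the radial displacement $Q=2(\delta c-\delta\Phi)/\nu'$, and*

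$$[\delta\Phi]=[\delta\Gamma]=[\delta\omega]=[\delta\omega_r]=0,\qquad \langle[\delta\Lambda]\rangle=-4\pi ae^\lambda j_0\langle Q\rangle.\tag{10}$$

*Proof.* Let the embeddings differ by $Q^\pm\partial_r+T^\pm\partial_\theta$. Then $T^+=0$, and $\mu^+=0$ gives the stated value of $Q^+$. On either side, the quantities in (5) vary as follows:

$$\Phi:\ \delta\Phi+\tfrac12\nu'Q,\qquad \omega:\ \delta\omega,\qquad \mathbf n\omega:\ e^{-\lambda/2}\delta\omega_r,$$

$$\Psi:\ \delta\Gamma+Q/a+T\cot\theta,\qquad \ln d\ell:\ \delta\Gamma+Q/a+T_\theta,\qquad \kappa-\mathbf n\Psi:\ -e^{\lambda/2}\sigma Q_{yy}/a^2,$$

$$\mathbf n\Psi:\ e^{-\lambda/2}\left\{\delta\Gamma_r-\frac{\delta\Lambda}a-\left(\frac1{a^2}+\frac{\lambda'}{2a}\right)Q\right\}-\frac{e^{\lambda/2}}{a^2}Q_\theta\cot\theta.$$

All these variations are continuous. The second line gives $[T]\propto\sin\theta$ and $[Q]_{yy}=0$. By equatorial symmetry, $[T]=0$ and $[Q]$ is constant.

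The gauge implies $\langle\delta\Gamma\rangle\equiv0$. Averaging the variation of $\Psi$ therefore gives $[Q]=0$, and the first four equalities in (10) follow. Averaging the variation of $\mathbf n\Psi$ gives $\langle[\delta\Lambda]\rangle=-\frac12[\lambda']\langle Q\rangle$. ∎

## 4. Perturbations to all orders

We first continue $g^+$ through $\Sigma$ as a solution for the outer equation of state. We then bring the continuation back to Hartle's gauge. From now on, undecorated metric functions are those of $g^+$.

**The continuation.** Write (6) as $\partial_r(wf_r)=F_f$ for $f=\Phi,\Gamma,\omega,\chi$, after dividing (6c) by $b$. Let $\tilde g$ be the metric (1) with the functions

$$\tilde\Phi=\Phi+u_\Phi,\quad\tilde\Gamma=\Gamma+u_\Gamma,\quad\tilde\omega=\omega+u_\omega,\quad \chi=u_\chi,\quad\tilde\Lambda=\Lambda+u_\Phi+2u_\Gamma+\chi .$$

The last choice leaves $w$ unchanged. The unknowns $u_f$ are determined by

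$$u_f=\mathcal K\left(F_f^-[\tilde g]-F_f^+[g^+]\right),\qquad \mathcal KG=\int_R^r\frac{dr'}{w}\int_R^{r'}G\,dr'',\tag{11}$$

where the sign on $F_f$ indicates the equation of state.

**The change of gauge.** With $B=e^{2\chi+2\tilde\Gamma-2\tilde\Lambda}$, define $\tau(r,y)$ by

$$\tau=\frac12\int_0^y\left(\frac{e^{2\chi}-1}{\sigma}-\sigma\tau_y^2-B\tau_r^2\right)dy.\tag{12}$$

Define $\eta(\rho,y)$ by

$$\eta_y=\frac{B\tau_r}{1+\sigma\tau_y},\qquad \left\langle e^{2\tilde\Gamma+\chi}\sqrt{1+\sigma\eta_y^2/B}\right\rangle=\rho^2,\tag{13}$$

with all functions of $r$ evaluated at $r=\rho+\eta$. Finally put $Y=\tanh(\operatorname{artanh}y+\tau)$, and let $\hat g$ be the metric with $\hat\chi=0$ and

$$\begin{gathered}\hat\Phi=\tilde\Phi,\qquad\hat\omega=\tilde\omega,\qquad\hat\Gamma=\tilde\Gamma+\ln(\cosh\tau+y\sinh\tau),\\ \hat\Lambda=\tilde\Lambda+\ln(1+\eta_\rho)-\tfrac12\ln(1+\sigma\eta_y^2/B).\end{gathered}\tag{14}$$

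The left sides are taken at $(\rho,Y)$ and the right sides at $(\rho+\eta,y)$.

**Theorem 1.** *Equations (11)–(13) have unique solutions in $\mathcal R$ with $u=O_4$, $\tau=O_6$ and $\eta=O_4$. They are obtained by iteration from zero, and each iteration fixes at least two further weights. For every $n$, an outer solution $g^-$ matches $g^+$ to order $n$ if and only if its data equal those of $\hat g$ to order $n$.*

The data of order $n$ need weights up to $n+4$ only. They are therefore found from $g^+$ by finitely many operations on polynomials.

*Proof.* (i) *Solving (11).* The operator $\mathcal K$ raises the weight by four, and $F_f^-[\tilde g]$ contains at most first $r$-derivatives of $u$. Changing $u$ by $O_j$ thus changes the right side of (11) by $O_{j+2}$. So the iteration converges weight by weight to a unique solution $u=O_4$. It preserves the parities in $\varepsilon$ and $y$.

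By (6d), $\chi$ is divisible by $\sigma$. The source of $\chi$ in (11) is $O_2$, because its matter term carries the factor $\bar\omega^2$. Hence $\chi=O_6$.

Both $u$ and $u_r$ vanish on $\Sigma$. Therefore $\tilde g$ and $g^+$ induce the same fundamental forms there.

(ii) *The constraints.* Let $\mathcal G$ be the Einstein tensor of $\tilde g$ minus $8\pi T$. Since (6) holds, its only orthonormal components are

$$\mathcal G_{rr}=\mathcal G_{tt}=-\mathcal G_{\theta\theta}=-\mathcal G_{\varphi\varphi}=C_1,\qquad \mathcal G_{r\theta}=C_2.$$

By the Gauss–Codazzi equations and $P^+(0)=P^-(0)$, the covector $\mathcal G(\mathbf n,\cdot)$ on $\Sigma$ is the same as for $g^+$, so it vanishes. A trace-free symmetric $2\times2$ matrix that annihilates a unit vector is zero. Hence $C_1=C_2=0$ on $\Sigma$.

By (3), $T$ is conserved. For $0<\theta<\pi$, the Bianchi identity then expresses $\partial_rC_i$ linearly in $C_1,C_2$ and their $\theta$-derivatives. Integrating from $R$ shows that $C_i=O_j$ implies $C_i=O_{j+2}$. So $C_i=0$, and $\tilde g$ solves all the outer field equations.

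(iii) *Solving (12) and (13).* The first term of the integrand in (12) lies in $\mathcal R$ and is $O_6$. For $\tau=O_6$ we have $\tau_r=O_4$, so changing $\tau$ by $O_j$ changes the right side by $O_{j+2}$. The iteration converges as before.

The second equation in (13) has the form $2\rho\langle\eta\rangle=\dots$, since $\langle e^{2\Gamma}\rangle=r^2$. The right sides of both equations are $O_4$, and they change by $O_{j+2}$ when $\eta$ changes by $O_j$. As $\eta_y$ and $\langle\eta\rangle$ determine $\eta$, this iteration converges too. The coordinate change is the identity up to terms of higher weight, so it is invertible.

(iv) *The new gauge.* Let $\zeta=\operatorname{artanh}y$. The metric of the $(r,\theta)$ plane, divided by $\tilde g_{\varphi\varphi}$, is

$$\gamma=e^{2\chi}\left(d\zeta^2+\frac{dr^2}{\sigma B}\right).$$

Equation (12) says that $\zeta+\tau$ has unit gradient for $\gamma$. The first equation in (13) says that the curves $\rho=$ const are its gradient lines. Hence

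$$\gamma=d(\operatorname{artanh}Y)^2+\gamma_{\rho\rho}\,d\rho^2,$$

which is the condition $\chi=0$ in the coordinates $(\rho,Y)$. The second equation in (13) says that the spheres $\rho=$ const have area $4\pi\rho^2$.

In (14), the formula for $\hat\Gamma$ expresses the invariance of $g_{\varphi\varphi}$, and the one for $\hat\Lambda$ gives the normal distance between these spheres. Thus $\hat g$ is $\tilde g$ written in Hartle's gauge, and it matches $g^+$ to all orders.

(v) *The equivalence.* If $g^-$ has the data of $\hat g$ to order $n$, it matches $g^+$ by Lemma 1.

Conversely, let $g^-$ match $g^+$ to order $n$. Suppose that $g^-$ and $\hat g$, with their embeddings, agree below some order $i\le n$. Apply Lemma 2 to $(g^+,g^-)$ and $(g^+,\hat g)$. The inner differences and $Q$ vanish, so the embeddings and the data agree at order $i$. By Lemma 1 the metrics agree at order $i$ as well. Induction from the background completes the proof. ∎

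These conditions are exactly what is needed to close the global problem.

**Proposition 1.** *Let the static star have finitely many layers, with $E,P\ge0$ and $E>0$ at the centre. Let the configuration be matched below order $n$. Take any solutions of order $n$ in the layers, regular at the centre and decaying at infinity. Then there is exactly one way to add such solutions of (7)–(9) so that all interfaces match to order $n$ and the central pressure is unchanged.*

*Proof.* By Theorem 1 and Lemma 2, the mismatch of the data is an affine function of the added solutions, and its linear part is given by (10).

For each $l$ there are two conditions per interface. There is one constant in the central layer, one in the vacuum, and two in every other layer. For $l=0$ there is also the unknown $\delta c$ and the condition on the central pressure. The system is therefore square, and it suffices to show that its kernel is trivial. We use monotonicity arguments, in the spirit of [1,6]. Note that $\nu'>0$ for $r>0$.

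For (7), a nonzero regular solution can be normalised so that $H\sim r^l$. Then $-W=\int_0^r\nu'H\,dr>0$ near the centre. The pair $(H,-W)$ is continuous across the interfaces, and the off-diagonal coefficients of its system are positive. So both functions stay positive and $-W$ increases, which excludes decay.

For (9), the regular solution $f\sim r^{l-1}$ stays positive and nondecreasing, so it does not decay either.

For (8), the central condition gives $\delta\mu=\delta\Lambda_0=0$ in the first layer. Then $\langle Q\rangle=0$, and (10) carries this to every layer. So $\delta\Phi_0=\delta c$ everywhere, and decay makes it zero. ∎

## 5. Perturbations up to seventh order

From here on the first two orders are Hartle's. Thus $\omega$ is independent of $y$ at first order, and only $l=0,2$ occur at second order.

It is convenient to replace the data $\omega_r$ and $\langle\Lambda\rangle$ by fluxes. For the first we use $\Pi$. For the second we use Komar's mass integral [14] over $\Sigma$. By (6a), (6c) and the divergence theorem, it equals

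$$\mathcal M=\left\langle w\Phi_r-\tfrac12\sigma\omega\Pi\right\rangle_{r=a}+4\pi\left\langle\int_a^{R}D\left\{q(1+v^2+2\sigma b\,\omega\bar\omega)+2P\right\}dr\right\rangle.\tag{15}$$

On each side this is computed from the solution on that side, with $R$ given by $\mu=0$.

Let $\Delta E$, $\Delta P$ and $\Delta q$ be the differences between the inner and outer equations of state, both evaluated on $g^+$. Define

$$\begin{aligned}\mathcal J&=16\pi\int_R^rDb\,\bar\omega\,\Delta q\,dr,\\ u_\Phi&=-4\pi\mathcal K\left(D\{(1+v^2)\Delta q+2\Delta P\}\right),\\ u_\Gamma&=4\pi\mathcal K\left(D\{(1+v^2)\Delta q-2\Delta P\}\right),\\ u_\omega&=\int_R^r\left(\frac{\mathcal J}{wb}-4u_\Gamma\omega_r\right)dr,\\ \chi&=\sigma\,\mathcal K\left(\omega_r\mathcal J-8\pi Db\,\bar\omega^2\Delta q\right),\qquad \tau=\int_0^y\frac\chi\sigma\,dy.\end{aligned}\tag{16}$$

Let $\eta(y)=O(\varepsilon^4)$ be the even solution of

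$$\partial_y\left(e^{2\Lambda-2\Gamma}\eta_y\right)=\chi_r/\sigma,\qquad\left\langle e^{2\Gamma+2u_\Gamma+\chi}\right\rangle=a^2\qquad\text{at }r=a+\eta.\tag{17}$$

Two iterations give it modulo $\varepsilon^8$.

**Theorem 2.** *The metrics match to order $n\le7$ if and only if, to that order, $\mathcal M^-=\mathcal M^+$ and*

$$\begin{aligned}\Phi^-&=\Phi+u_\Phi,\qquad\Gamma^-=\Gamma+u_\Gamma+y\tau,\qquad\omega^-=\omega+u_\omega,\\ \Pi^-&=\Pi(1+4y\tau-\chi)+\mathcal J-\sigma\beta b\,\omega_y\eta_y\\&\quad-\int_R^r\left\{\frac{\partial_y(\sigma^2\beta b\,\partial_yu_\omega)}{\sigma}+16\pi Db\,\bar\omega\,u_\Gamma\left(3(E^-+P)+\frac{dE^-}{d\mu}\right)\right\}dr.\end{aligned}\tag{18}$$

*The left sides are taken at $(a,y)$ and the right sides at $(a+\eta,y)$.*

*Proof.* We first compare (16) with the exact solution of (11). In (6a) and (6b), every term of the source containing $u$ is $O_4$. So (16) gives $u_\Phi$ and $u_\Gamma$ up to $O_8$. In particular $u_\Phi+u_\Gamma=O_6$.

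Equation (6c) gives $\tilde\Pi-\Pi=\mathcal J+O_7$. Since $\tilde b=b(1+4u_\Gamma)+O_6$, we obtain $u_\omega$ up to $O_9$. Its leading term is $4\bar\omega u_\Gamma$.

In (6d), $\Phi+\Lambda$ changes by $2(u_\Phi+u_\Gamma)+\chi=O_6$, and the quadratic angular terms also change by $O_6$. The term $Z$ changes by $\omega_r\mathcal J+O_6$. This gives $\chi$ up to $O_{10}$.

The terms of weight five in the source of (6c) that contain $u$ form the integrand in (18). To see this, note that at leading weight the relative changes of $D$, $b$ and $\bar\omega$ are $2u_\Gamma$, $4u_\Gamma$ and $-4u_\Gamma$, while $\mu$ changes by $u_\Gamma$. This gives $\tilde\Pi$ up to $O_9$.

Next, put $A=e^{2\Gamma-2\Lambda}$. For the exact $\tau$ and $\eta$, equations (12) and (13) give

$$\tau_y=\chi/\sigma-\tfrac12A\tau_r^2+O_{10},\qquad \eta_y/A=\tau_r+O_8.$$

Differentiate the second relation along $r=\rho+\eta$. The terms in $\tau_r\tau_{rr}$ cancel, which leaves (17) up to $O_8$. Since $Y-y=O_6$, the first line of (18) follows from (14).

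For $\Pi$ we use the one-form $\sigma\Pi\,dy-\sigma^2\beta b\,\omega_y\,dr$. It is a multiple of the Hodge dual of $e^{3\Psi-\Phi}d\omega$, so it does not depend on the meridional coordinates. Restrict it to $\rho=a$ and use

$$(1-Y^2)\,dY=\sigma(1-4y\tau+\chi+O_8)\,dy.$$

This gives the last formula in (18).

It remains to justify the replacement of the data. Once the lower orders agree, $\Pi$ determines $\omega_r$. The integral $\mathcal M$ depends only on the quantities (5), so $\hat g$ and $g^+$ give it the same value. Suppose that $g^-$ and $\hat g$ agree below order $n$ and that $\delta\Phi(a)=0$. Then (8) gives

$$\delta\mathcal M=w\left(\tfrac12\nu'+\tfrac1a\right)\langle\delta\Lambda\rangle,$$

and the coefficient is positive. Theorem 1 now gives the equivalence. ∎

The first discontinuity has a closed form for every type of interface. Let $V=a^2e^{-\nu}\bar\omega^2$ at $r=a$, and let $z=r-R$.

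**Corollary 1.** *Suppose $j_i=0$ for $i<s$. Define $U$, and $\eta$ even in $y$, by*

$$U=\frac{4\pi e^\lambda j_s}{(s+2)!}z^{s+2},\qquad\eta_{yy}=-2a^2e^{-\lambda}VU_r,\qquad\langle\eta\rangle=-a\langle U\rangle.\tag{19}$$

*Then the jumps vanish below the following orders, and at those orders they are*

$$\begin{aligned}\varepsilon^{2s+2}:&\quad[m]=-ae^{-\lambda}\eta_r,\\ \varepsilon^{2s+3}:&\quad[\omega_r]=-4\bar\omega U_r-\omega'\eta_r,\\ \varepsilon^{2s+4}:&\quad[h]=U-\tfrac12\nu'\eta,\qquad[k]=-U-\eta/a,\\ \varepsilon^{2s+5}:&\quad[\omega]=-4\bar\omega U-\omega'\eta.\end{aligned}\tag{20}$$

*Proof.* Here $\Delta E=j_sz^s/s!+O_{2s+2}$ and $\Delta P=O_{2s+2}$. The estimates for $u$ in the previous proof hold with their weights raised by $2s$. The leading terms are

$$u_\Gamma=-u_\Phi=U,\qquad u_\omega=4\bar\omega U,\qquad\chi=-2\sigma VU.$$

The leading terms of (12) and (13) then give (19), and those of (14) give (20). ∎

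For $s=0$, write $\xi=\xi_0+\xi_2P_2+O(\varepsilon^4)$. At $r=a$, equation (19) gives

$$\eta=8\pi a^2j_0V\left\{\left(\frac{\xi_0}3-\frac{2\xi_2}{21}\right)P_2+\frac{\xi_2}{35}P_4\right\}-2\pi ae^\lambda j_0\left(\xi_0^2+\frac{\xi_2^2}5\right),$$

$$S:=\eta_r=4\pi ae^\lambda j_0\,\xi_0-\frac{8\pi}3a^2j_0VP_2.$$

The first line of (20) recovers the second order jumps of [2,3]. The third line shows that $h$ and $k$, which are continuous at second order, jump at fourth order. For example,

$$[h]_{l=4}=\frac{4\pi}{35}j_0\,\xi_2\left(9e^\lambda\xi_2-a^2\nu'V\right).$$

The Maclaurin spheroid of small eccentricity $\mathsf e$ provides a check. It has $\xi_2=-a\mathsf e^2/3$, so the Newtonian limit of this jump is $3M\mathsf e^4/(35a)$. The interior potential is quadratic and has no $l=4$ part. The jump must therefore supply the whole exterior hexadecapole, and it does give the classical value $J_4=-3\mathsf e^4/35$.

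## 6. The change in mass

At the outer surface, the total mass at every order is (15), evaluated on the interior solution.

In Hartle's variables, the coefficient of $\varepsilon^n$ in the mass enters the exterior $\langle m\rangle$ as an additive constant, by (8). Given the lower orders, *the correct coefficient is the one obtained by assuming continuity, minus the coefficient of $\varepsilon^n$ in $\langle[m]\rangle$.*

**Theorem 3.** *If $j_i=0$ for $i<s$, then*

$$\langle[m]\rangle=\frac{4\pi a^2j_s}{(s+1)!}\left\langle(-\xi)^{s+1}\right\rangle+O(\varepsilon^{2s+4}).\tag{21}$$

*At any interface, with all functions taken from the inner side at $r=a$ and with $L=e^\lambda m/a$,*

$$\begin{aligned}\langle[m]\rangle={}&-4\pi a^2j_0\left\langle\xi\left(1+\xi/a+2k+2L+v^2\right)\right\rangle+2\pi a^2j_1\langle\xi^2\rangle\\&+ae^{-\lambda}\left\langle S\,(ak_r+2k-2L)-\tfrac12\left(S+4\pi ae^\lambda j_0\,\xi\right)^2\right\rangle+O(\varepsilon^6).\end{aligned}\tag{22}$$

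*In the term linear in $\xi$, the displacement includes its fourth order part.*

*Proof.* Equation (21) follows from (19) and (20), since $\langle\eta_r\rangle=-a\langle U_r\rangle$ and $z=-\xi$ at $r=a$.

For (22), put $\alpha=4\pi e^\lambda j_0$. The expansions needed in (16) are

$$(1+v^2)\Delta q-2\Delta P=j_0(1+2v^2)+\left(j_1+\tfrac12j_0\nu'\right)z+O_4,$$

$$e^{2\Lambda}=e^\lambda\{1+2L+\lambda'(z+\xi)\}+O_4,\qquad \frac{w_r}w=\frac2a+\frac{\nu'-\lambda'}2+O_2.$$

Writing $u=u_\Gamma$, we find up to $O_8$

$$u=\frac\alpha2(1+2L+\lambda'\xi+2v^2)z^2+\frac16\left\{4\pi e^\lambda j_1+\alpha\left(\frac{3\lambda'}2-\frac2a\right)\right\}z^3,\qquad\chi=-\alpha v^2z^2.$$

The area condition in (13), expanded at $(\rho,y)$, is

$$\left\langle\eta/\rho+u+\tfrac12\chi+2ku+\eta u_r+\eta\,(k_r+2k/a)\right\rangle=O_8.$$

By (14),

$$[\Lambda]=-\ln(1+\eta_\rho)-\tfrac12\lambda'\eta-u+O_6.$$

Differentiate the area condition at $\rho=a$ and use it to eliminate $\langle\eta_\rho\rangle$. This gives

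$$\langle[\Lambda]\rangle=a\left\langle(1+2k+S)u_r+\tfrac12\chi_r+\alpha\eta+S\,(k_r+2k/a)\right\rangle+\tfrac12\langle S^2-\lambda'\eta\rangle+O_6.$$

Now insert $z=-\xi$ and $\langle\eta\rangle=-\frac12a\alpha\langle\xi^2\rangle+O_6$. The terms in $\lambda'$ cancel. Finally, (2) gives

$$e^\lambda[m]/a=[\Lambda]-S^2-2LS+O_6,$$

and (22) follows. ∎

Formula (4) is the case $s=0$ of (21), and (22) extends it to fourth order.

The amendment also affects equations of state for which (4) gives no correction. For a polytrope of index one, $P\simeq KE^2$ near the surface, so

$$j_0=0,\qquad j_1=-\frac{M}{2Ka(a-2M)}.$$

Continuity is then correct through third order. At fourth order it misses the mass

$$\delta M-\delta M_{\rm cont}=\frac{\pi aM}{K(a-2M)}\left(\xi_0^2+\frac{\xi_2^2}5\right),$$

which is positive unless the second order displacement vanishes. Likewise, every joint of a piecewise polytrope at which the sound speed changes produces the fourth order jump $2\pi a^2j_1\langle\xi^2\rangle$.

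By Corollary 1, continuity is valid through seventh order wherever $E$, $E'$ and $E''$ are continuous. At all other interfaces, Theorem 2 supplies the conditions that the equations of [9,10] require. Polytropic surfaces of non-integer index are not covered, because $P(\mu)$ is not smooth there.
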